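\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\wB}{\widetilde B}
\newcommand{\Lh}{\Lambda_{\rm h}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\datah}{\textnormal{\texttt{data}}_{\rm h}}
\newcommand{\DG}{\mathrm{DG}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title[A short proof of parabolic Schauder estimates]{A short proof of the
Schauder estimates for quasilinear parabolic equations with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

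\begin{abstract}
Antonini recently proved Schauder estimates for
\[
  \partial_tu-\dv\A(x,t,Du)=f
\]
when $\A$ has Orlicz growth, is H\"older continuous in $x$ and is measurable
in $t$. We give a short proof of his theorem, with all of its quantitative
estimates. We work directly with the weak solution. An induction on scales
replaces the a priori gradient bound, so the equation never has to be
approximated by smooth ones. For the frozen equation, the Lipschitz estimate
is deduced from the H\"older estimate for the gradient. The proof needs one
De Giorgi iteration and the classical theory of uniformly parabolic equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be open, $N\ge2$, and put
$\Omega_T=\Omega\times(0,T)$. We consider the scalar equation
\begin{equation}\label{eq}
  \partial_tu-\dv\A(x,t,Du)=f\qquad\text{in }\Omega_T
\end{equation}
under the hypotheses of Antonini \cite{A26}. Its ellipticity is described by
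a positive function $a\in C^1((0,\infty))$ such that
\begin{equation}\label{ass:a}
  a(1)=1,\qquad -1<i_a\le\frac{s\,a'(s)}{a(s)}\le s_a<\infty
  \quad\text{for }s>0.
\end{equation}
As in \cite{A26}, the bounds are chosen with $i_a<0<s_a$. We set
\[
  b(s)=s\,a(s),\qquad B(s)=\int_0^sb,\qquad p=i_a+2,\qquad q=s_a+2.
\]
Thus $1<p<2<q$. These two exponents are called $i_B$ and $s_B$ in \cite{A26}.

The field $\A:\Omega_T\times\R^N\to\R^N$ is a Carath\'eodory map. For a.e.\
$(x,t)$ it is of class $C^1$ in $\xi\ne0$, and
\begin{equation}\label{ass:A}
  \sum_{i,j}|\partial_{\xi_j}\A^i(x,t,\xi)|\le\Lambda_0\,a(|\xi|),\qquad
  \nabla_\xi\A(x,t,\xi)\eta\cdot\eta\ge\lambda_0\,a(|\xi|)|\eta|^2
\end{equation}
for all $\xi\neq0$ and $\eta\in\R^N$, where $\lambda_0,\Lambda_0>0$. Moreover,
for some $\alpha\in(0,1)$, for a.e.\ $t$ and for all $x,y,\xi$,
\begin{equation}\label{ass:h}
  |\A(x,t,\xi)-\A(y,t,\xi)|\le\Lh\big(1+b(|\xi|)\big)|x-y|^\alpha .
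\end{equation}
The right-hand side satisfies
\begin{equation}\label{ass:f}
  f\in L^d(\Omega_T),\qquad d>N+2.
\end{equation}
We write $\data=(N,\lambda_0,\Lambda_0,i_a,s_a)$ and
$\datah=(\data,\alpha,d,\Lh)$. The remaining notation is explained in
Section~\ref{sec:prel}. Our aim is to prove the following result.

\begin{theorem}[{\cite[Theorem 1.1]{A26}}]\label{main}
Assume \eqref{ass:a}--\eqref{ass:f}, and let $u$ be a local weak solution of
\eqref{eq}. Suppose that $p>2N/(N+2)$ or that $u$ is locally bounded. Then
$u\in C^{1,1/2}_{\rm loc}(\Omega_T)$ and
$Du\in C^{\beta_*,\beta_*/2}_{\rm loc}(\Omega_T)$, with
$\beta_*=\beta_*(\data,\alpha,d)\in(0,1)$. The following estimates hold.

\smallskip\noindent{\rm(i)} Let $p>2N/(N+2)$,
$Q_{R,S}(z_0)\Subset\Omega_T$ and $c\in\R$. Then
\begin{equation}\label{est:bdd}
  \sup_{Q_{R/2,S/4}(z_0)}|u-c|\le C_{R,S}
  \Big[1+\fint_{Q_{R,S}(z_0)}\big(|u-c|^2+B(|u-c|)\big)\,dz
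  \Big]^{\frac p{(N+2)p-2N}},
\end{equation}
where $C_{R,S}$ depends only on $\datah$, $R$, $S$ and
$\|f\|_{L^d(Q_{R,S}(z_0))}$.

\smallskip\noindent{\rm(ii)} Let $Q_{2\rho}(z_0)\Subset\Omega_T$ with
$2\rho\le1$. There are $C=C(\data,\alpha,d)\ge1$ and $R_*\in(0,1]$, the latter
depending only on $\datah$ and $\|f\|_{L^d(Q_{2\rho}(z_0))}$, with this
property. If
\begin{equation}\label{def:lambda}
  \omega=\osc_{Q_{2\rho}(z_0)}u,\qquad m=\min\{\rho,R_*\},\qquad
  \lambda=C\Big[1+\frac\omega m+B^{-1}\Big(\frac{\omega^2}{m^2}\Big)\Big],
\end{equation}
then
\begin{equation}\label{est:lip}
  \sup_{Q_\rho(z_0)}|Du|\le\lambda,
\end{equation}
and for all $(x,t),(y,s)\in Q_{\rho/2}(z_0)$ and $0<r\le\rho/2$,
\begin{gather}
  |Du(x,t)-Du(y,s)|\le C\lambda
  \bigg[\frac{|x-y|+\sqrt{a(\lambda)|t-s|}}
  {m\min\{1,\sqrt{a(\lambda)}\}}\bigg]^{\beta_*},\label{est:hol}\\
  \osc_{Q_r(x,t)}u\le C(\datah)
  \big[\lambda+b(\lambda)+\|f\|_{L^d(Q_{2\rho}(z_0))}\big]\,r.\label{est:osc}
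\end{gather}
\end{theorem}

The proof gives slightly more. Estimate \eqref{est:hol} holds in all of
$Q_\rho(z_0)$, the norm of $f$ can be dropped from \eqref{est:osc}, and $u$ is
H\"older continuous in time with exponent $(1+\beta_*)/2$.

\subsection{Examples}
The model field is $\A=c(x,t)\,a(|\xi|)\xi+F(x,t)$, where $c$ is bounded
between two positive constants and $c,F$ are H\"older continuous in $x$,
uniformly in $t$. A power $a(s)=s^{\gamma-2}$, $\gamma>1$, gives equations of
$\gamma$-Laplace type. The choice $a(s)=(s^{p-2}+s^{q-2})/2$ gives an equation
that is singular for small gradients and has superquadratic growth for large
ones. Nonradial examples can be found in \cite[Section 1.1]{A26}.

\subsection{Related literature}
For power growth, the H\"older continuity of the gradient is due to
DiBenedetto and Friedman \cite{DF85}; see also \cite{DiB93}. They introduced
intrinsic cylinders for this purpose, together with an alternative between a
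nondegenerate and a degenerate regime. H\"older coefficients were treated by
Misawa \cite{Mis02} and by Kuusi and Mingione \cite{KM12}. B\"ogelein, Duzaar,
Gianazza, Liao and Scheven \cite{BDGLS} covered bounded solutions for every
growth exponent larger than one.

For Orlicz growth, gradient bounds for autonomous problems were proved by
Baroni and Lindfors \cite{BL17} and by Diening, Scharle and Schwarzacher
\cite{DSS19}. Lieberman \cite{Lie06} and Ok, Scilla and Stroffolini
\cite{OSS24} proved gradient H\"older continuity for systems with radial
structure, and Oh \cite{Oh26} has since applied \cite{OSS24} to double phase
systems with time-dependent coefficients. Theorem~\ref{main} is due to
Antonini \cite{A26}, who built on his elliptic work \cite{Aell}. We know of no
other proof of it.

\subsection{Main novelties and strategy of the proof}
The proof in \cite{A26} first treats smooth solutions. It establishes
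Lipschitz and gradient H\"older estimates for the frozen equation separately,
transfers them to \eqref{eq} by comparing gradients, and absorbs the a priori
bound for $|Du|$ on nested cylinders. The smoothness assumption is then
removed by approximating the equation and identifying the limit. We shorten
this route in four ways.

\smallskip\noindent\emph{No a priori gradient bound.}
We fix $\lambda$ by \eqref{def:lambda} from the start and rescale it to $1$.
Then we show by induction on scales that $\osc_{Q_r}u\le r$. If this holds
down to the scale $r$, comparison with the frozen equation shows that $u$ is
close in $L^1(Q_r)$ to an affine function of small slope. De Giorgi's lemma
then gives the oscillation bound at the scale $r/2$. This argument applies to
the weak solution itself. It needs no approximating solutions of \eqref{eq},
no linear Schauder theory, no global boundedness theorem and no uniqueness
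theorem in Orlicz spaces.

\smallskip\noindent\emph{Comparison of functions instead of gradients.}
The induction only requires $u$ to be close in $L^2$ to one solution $v$ of a
regularized frozen equation. The time term of the energy identity gives this
at once. We never pass to the limit in $v$.

\smallskip\noindent\emph{Lipschitz from H\"older.}
For the frozen equation we prove only that a bounded gradient is H\"older
continuous. The Lipschitz estimate follows by rescaling at a weighted maximum
point of $|Dv|$. In the H\"older estimate, the degenerate alternative is one
application of the linear weak Harnack inequality.

\smallskip\noindent\emph{One iteration.}
Lemma~\ref{lem:DG} gives the bound \eqref{est:bdd}, the nondegenerate
alternative and the inductive step.

\smallskip
Several ingredients are borrowed. From \cite{A26,Aell} we take the Sobolev
inequality for $B(w)^{1/p}$, the integration by parts in
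Lemma~\ref{lem:alt}, the logarithmic cut-off in Lemma~\ref{lem:reg} and the
use of mollified boundary values. From \cite{A26} we also take the choice of
two radii related by a power and the bound of a slope by oscillation over
radius; compare \cite{BDGLS}. The regularization of $a$ is a variant of one by
Cianchi and Maz'ya \cite{CM11}. Applying the weak Harnack inequality in every
direction follows Jin and Silvestre \cite{JS17} and Imbert, Jin and Silvestre
\cite{IJS19}. See \cite{Gar26} for a recent use of this idea, and compare
\cite{KM13} for equations in divergence form. Rescaling at a weighted maximum
is a classical device, related to the doubling lemma of \cite{PQS07}.
Approximation by affine functions across scales goes back to Campanato,
Avellaneda and Lin \cite{AL87}, and Caffarelli \cite{Caf89}.

No result on degenerate or singular equations is assumed. The three facts on
uniformly parabolic equations that we use are stated in
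Section~\ref{sec:linear}.

\subsection{Outline of the paper}
Section~\ref{sec:prel} contains the preliminaries. In Section~\ref{sec:bdd} we
carry out the De Giorgi iteration and prove Theorem~\ref{main}(i).
Section~\ref{sec:hom} treats the regularized frozen equation, and
Section~\ref{sec:proof} completes the proof.

\section{Preliminary results}\label{sec:prel}

\subsection{Notation}
We write $z=(x,t)$, $dz=dx\,dt$, and $D$ for the spatial gradient. For
$z_0=(x_0,t_0)$ let
\[
  Q_{R,S}(z_0)=B_R(x_0)\times(t_0-S,t_0),\qquad Q_R=Q_{R,R^2},\qquad
  Q_R^{(\lambda)}=Q_{R,R^2/a(\lambda)}.
\]
The centre is omitted when it is the origin. Suprema, infima and oscillations
are essential ones, and $\fint$ denotes an average. As in \cite{A26},
$C^{1,1/2}_{\rm loc}$ consists of the functions that have a continuous spatial
gradient and are locally $\frac12$-H\"older continuous in time.

A constant is \emph{universal} if it depends only on $\data$, $\alpha$ and
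$d$. The letters $c,C$ denote positive universal constants unless we say
otherwise. \emph{Affine functions} depend on $x$ only. They satisfy
\begin{equation}\label{affine}
  |\ell(x_0)|+r|D\ell|\le C\fint_{B_r(x_0)}|\ell|\,dx .
\end{equation}
For $\frac12\le r<R\le1$, a \emph{cut-off} is a smooth function
$0\le\zeta\le1$ that equals $1$ in $Q_r$, vanishes near the parabolic boundary
of $Q_R$, and satisfies
$|D\zeta|^2+|D^2\zeta|+|\partial_t\zeta|\le C(R-r)^{-2}$.

A \emph{local weak solution} of \eqref{eq} is a distributional solution
$u\in C_{\rm loc}((0,T);L^2_{\rm loc}(\Omega))$ such that $B(|u|)+B(|Du|)$ is
locally integrable. Test functions built from a solution are justified in the
usual way by Steklov averages.

\subsection{Young functions}
Integrating \eqref{ass:a} gives, for $\theta\ge1$ and $s>0$,
\begin{equation}\label{growth}
\begin{gathered}
  \theta^{p-2}\le\frac{a(\theta s)}{a(s)}\le\theta^{q-2},\qquad
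  \theta^{p-1}\le\frac{b(\theta s)}{b(s)}\le\theta^{q-1},\qquad
  \theta^{p}\le\frac{B(\theta s)}{B(s)}\le\theta^{q},\\
  pB(s)\le s\,b(s)\le qB(s).
\end{gathered}
\end{equation}
We use these bounds freely. In particular $b$ is increasing, $b(1)=1$, and
$B(s)/s^p$ is nondecreasing. The conjugate function $\wB(s)=\int_0^sb^{-1}$ is
convex and doubling, and $\wB(b(s))=sb(s)-B(s)$ is comparable to $B(s)$.

For $\e,\zeta\in(0,1]$ and $s,t\ge0$ we have
\begin{equation}\label{young}
  \zeta^{q-1}b(s)\,t\le q\e\,\zeta^qB(s)+q\e^{1-q}B(t).
\end{equation}
Indeed, either $t\le\e\zeta s$, or $b(s)\le(\e\zeta)^{1-q}b(t)$.

\subsection{The stress field}
Let $A(\xi)=\A(x,t,\xi)-\A(x,t,0)$ at a point where \eqref{ass:A} holds.
Integrating $\nabla A$ along segments, we get
\begin{gather}
  |A(\xi)|\le Cb(|\xi|),\qquad A(\xi)\cdot\xi\ge cB(|\xi|),\label{A1}\\
  (A(\xi)-A(\eta))\cdot(\xi-\eta)\ge
  \begin{cases}0&\text{always},\\
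  c\,b(|\xi|)|\xi-\eta|&\text{if }|\xi|\ge2|\eta|,\end{cases}\label{A2}\\
  |A(\xi)-A(\eta)|\le C(\Gamma)|\xi-\eta|^{p-1}
  \qquad\text{if }|\xi|,|\eta|\le\Gamma.\label{A3}
\end{gather}
For the second case of \eqref{A2}, keep only the quarter of the segment next to
$\xi$. For \eqref{A3}, use $a(s)\le C(\Gamma)s^{p-2}$ on $(0,\Gamma]$ and
$\int_0^1|\eta+s(\xi-\eta)|^{p-2}ds\le C|\xi-\eta|^{p-2}$.

Only fields that are independent of $x$ will have to be regularized.

\begin{lemma}\label{lem:reg}
Let $\A_0(t,\xi)$ satisfy \eqref{ass:A} and $\A_0(t,0)=0$. There are universal
constants $\lambda_1,\Lambda_1>0$ and, for small $\e>0$, pairs $(\A_\e,a_\e)$
converging pointwise to $(\A_0,a)$ as $\e\to0$, such that:
\begin{itemize}
\item[(R1)] $a_\e$ satisfies \eqref{ass:a}, is continuous on $[0,\infty)$, and
$0<\inf a_\e\le\sup a_\e<\infty$;
\item[(R2)] $\A_\e(t,\xi)$ is measurable in $t$ and $C^1$ in $\xi\in\R^N$,
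vanishes at $\xi=0$, and satisfies \eqref{ass:A} with
$a_\e,\lambda_1,\Lambda_1$ in place of $a,\lambda_0,\Lambda_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(s)=(s+\e)/(1+\e s)$ and $a_\e=a\circ\varphi$. We have
$\varphi(1)=1$, $\e\le\varphi\le1/\e$ and $0\le s\varphi'/\varphi\le1$. Since
$i_a<0<s_a$, this gives (R1). On $[\e,1/\e]$ we have
$\frac12\le\varphi(s)/s\le2$, so $ca\le a_\e\le Ca$ there.

Fix $\psi\in C_c^\infty((-1,1))$ with $0\le\psi\le1=\psi(0)$, and put
\[
  \chi(\xi)=\psi\Big(\frac{\log|\xi|}{\log\e}\Big),\qquad
  \A_\e(t,\xi)=\chi\,\A_0(t,\xi)+(1-\chi)\,a_\e(|\xi|)\xi,
\]
with $\chi(0)=0$. The function $\chi$ is supported in $\{\e<|\xi|<1/\e\}$ and
tends to $1$ at every $\xi\ne0$. The Jacobian of $a_\e(|\xi|)\xi$ is symmetric,
with eigenvalues between $(p-1)a_\e$ and $(q-1)a_\e$. Hence the convex
combination $\chi\nabla_\xi\A_0+(1-\chi)\nabla(a_\e\xi)$ satisfies
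\eqref{ass:A} with $a_\e$ and universal constants. The remaining term of
$\nabla_\xi\A_\e$ is $(\A_0-a_\e\xi)\otimes\nabla\chi$. By \eqref{A1} its norm
is at most $Ca_\e/|\log\e|$, so it can be absorbed when $\e$ is small.
\end{proof}

\subsection{Scaling}
Let $r,\lambda>0$. If $u$ solves \eqref{eq} in $Q_r^{(\lambda)}(z_0)$, then
\begin{equation}\label{scaling}
  \hat u(y,s)=\frac{u(x,t)}{\lambda r},\qquad
  (x,t)=\Big(x_0+ry,\ t_0+\frac{r^2s}{a(\lambda)}\Big),
\end{equation}
solves an equation of the same form in $Q_1$, with
\[
  \hat\A(y,s,\xi)=\frac{\A(x,t,\lambda\xi)}{b(\lambda)},\qquad
  \hat a(\tau)=\frac{a(\lambda\tau)}{a(\lambda)},\qquad
  \hat f(y,s)=\frac{r f(x,t)}{b(\lambda)}.
\]
Conditions \eqref{ass:a}, \eqref{ass:A}, (R1) and (R2) are preserved with the
same structural constants. If $\lambda\ge1$, then $b(\lambda)\ge1$, so
\eqref{ass:h} holds with $\hat\Lambda_{\rm h}=r^\alpha\Lh$. Also
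$a(\lambda)^{1/d}/b(\lambda)=\lambda^{-1/d}b(\lambda)^{1/d-1}\le1$. Therefore,
for $\lambda\ge1$ and $r\le1$,
\begin{equation}\label{small}
  \hat\Lambda_{\rm h}+\|\hat f\|_{L^d(Q_1)}\le
  r^\sigma\big(\Lh+\|f\|_{L^d(Q_r^{(\lambda)}(z_0))}\big),\qquad
  \sigma=\min\Big\{\alpha,1-\frac{N+2}d\Big\}.
\end{equation}

\subsection{Uniformly parabolic equations}\label{sec:linear}
Let $M(z)$ be a measurable matrix, not necessarily symmetric, with
$M\eta\cdot\eta\ge\nu|\eta|^2$ and $|M|\le1/\nu$ for some $\nu>0$. Consider
$\partial_tw=\dv(MDw)$ in $Q_1$. We use the following classical results.

\smallskip\noindent(L1) \emph{Energy and H\"older estimates}
\cite[Chapter III]{LSU}, \cite{Mos64}. There is
$\beta_0=\beta_0(N,\nu)\in(0,1)$ such that every weak solution satisfies, for
$R<1$,
\[
  \|Dw\|_{L^2(Q_R)}+\|w\|_{C^{\beta_0,\beta_0/2}(Q_R)}
  \le C(N,\nu,R)\|w\|_{L^2(Q_1)}.
\]

\noindent(L2) \emph{Weak Harnack inequality} \cite{Tru68},
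\cite[Chapter VI]{Lie96}. Every bounded weak supersolution $H\ge0$ satisfies,
for $0<\tau<\frac12$,
\[
  \int_{B_{1-\tau}\times(-1+\tau,-\tau)}H\,dz\le C(N,\nu,\tau)\inf_{Q_\tau}H.
\]

\noindent(L3) \emph{Existence} \cite[Section III.4]{Sho97}. Let $\A_0(t,\xi)$
be measurable in $t$, and Lipschitz and strongly monotone in $\xi$ uniformly in
$t$, with $\A_0(t,0)=0$. Let $U$ be smooth on $\overline{Q_r}$. Then
$\partial_tv=\dv\A_0(t,Dv)$ has a weak solution in
$C([-r^2,0];L^2(B_r))\cap L^2(-r^2,0;W^{1,2}(B_r))$ that equals $U$ on the
parabolic boundary of $Q_r$.

\smallskip
In (L3), testing with $(\pm v-\sup|U|)_+$ shows that $|v|\le\sup|U|$.

\section{Boundedness of solutions}\label{sec:bdd}

For a function $w$ on $Q_1$ and $k\ge0$, set $w_k=(w-k)_+$ and
\[
  E(k,R)=\int_{Q_R\cap\{w>k\}}\big(1+w_k^2+B(w_k)\big)\,dz .
\]
We write $w\in\DG(K)$ if $w$ has a weak spatial gradient, $E(0,1)<\infty$, and
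\begin{equation}\label{DG}
  \sup_{-r^2<t<0}\int_{B_r}w_k^2\,dx+\int_{Q_r}B(|Dw_k|)\,dz
  \le K\,\frac{E(k,R)+E(k,R)^{1-1/d}}{(R-r)^q}
\end{equation}
for all $k\ge0$ and $\frac12\le r<R\le1$.

\begin{lemma}[De Giorgi's lemma]\label{lem:DG}
There are $\mu,C>0$, depending only on $K,N,p,q,d$, such that the following
holds for every $w\in\DG(K)$.
\begin{itemize}
\item[(a)] If $w\le1$ and $\int_{Q_1}w_+\,dz\le\mu$, then $w\le\frac18$ in
$Q_{1/2}$.
\item[(b)] If $p>2N/(N+2)$, then $w\le C(1+E(0,1))^{p/((N+2)p-2N)}$ in
$Q_{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
In this proof constants may depend on $K$. Let $g\ge0$ be a function on $B_r$,
$\frac12\le r\le1$, and let $V=B(g)^{1/p}$. Since $B(s)/s^p$ is nondecreasing,
\[
  |DV|^p\le C\,B(g)\,g^{-p}|Dg|^p\le C\big(B(g)+B(|Dg|)\big).
\]
As $p<N$, H\"older's inequality and the Sobolev inequality for $V$ give
\begin{equation}\label{sob}
  \int_{B_r}g^{2p/N}B(g)\,dx\le C\Big(\int_{B_r}g^2\,dx\Big)^{p/N}
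  \int_{B_r}\big(B(g)+B(|Dg|)\big)\,dx .
\end{equation}

Take $k=\frac18$ in case (a). In case (b), $k\ge1$ will be chosen below. Put
\[
  k_j=k(1-2^{-j-1}),\qquad r_j=\tfrac12(1+2^{-j}),\qquad g_j=w_{k_j},\qquad
  E_j=E(k_j,r_j).
\]
Integrating \eqref{sob} in time and using \eqref{DG}, we obtain
\begin{equation}\label{gain}
  \int_{Q_{r_{j+1}}}g_j^{2p/N}B(g_j)\,dz\le
  C^{j+1}\big(E_j+E_j^{1-1/d}\big)^{1+p/N}.
\end{equation}
Let $\delta=p+2p/N-2$. By \eqref{growth},
\[
  \frac{1+s^2+B(s)}{s^{2p/N}B(s)}\le
  \begin{cases}Cs^{-q-2p/N}&\text{for }0<s\le1,\\
  Cs^{-\delta}&\text{for }s\ge1.\end{cases}
\]
On $\{w>k_{j+1}\}$ we have $g_j\ge k2^{-j-2}$. In case (a) we also have
$g_j\le1$, while in case (b) we have $k\ge1$ and $0<\delta\le q+2p/N$. In both
cases the quotient above, evaluated at $s=g_j$, is at most
$C^{j+1}k^{-\delta}$ on this set. Since $g_{j+1}\le g_j$, it follows that
$E_{j+1}$ is at most $C^{j+1}k^{-\delta}$ times the left side of \eqref{gain}.

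Set $Y=1+E(0,1)$ and $Z_j=E_j/Y\le1$. Then
$E_j+E_j^{1-1/d}\le2YZ_j^{1-1/d}$, and so
\[
  Z_{j+1}\le C^{j+1}k^{-\delta}Y^{p/N}Z_j^{1+\gamma},\qquad
  1+\gamma=\Big(1-\frac1d\Big)\Big(1+\frac pN\Big).
\]
Here $\gamma>0$ because $d>N+2$. By induction,
$Z_j\le C^{-j/\gamma}Z_0\to0$, provided that
\begin{equation}\label{start}
  k^{-\delta}Y^{p/N}Z_0^\gamma\le C^{-1-1/\gamma}.
\end{equation}
In that case $w\le k$ in $Q_{1/2}$.

In case (a), $Y\le C$ and $Z_0\le C|\{w>\frac1{16}\}|\le C\mu$, so
\eqref{start} holds for small $\mu$. In case (b) it holds when $k$ is a large
multiple of $Y^{p/(N\delta)}$, and $N\delta=(N+2)p-2N$.
\end{proof}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $w\in C([-1,0];L^2(B_1))$, with $B(|w|)+B(|Dw|)\in L^1(Q_1)$, solve
$\partial_tw-\dv G=f$ in $Q_1$. Suppose that
\begin{equation}\label{flux}
  |G|\le L\big(1+b(|Dw|)\big),\qquad G\cdot Dw\ge L^{-1}B(|Dw|)-L,\qquad
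  \|f\|_{L^d(Q_1)}\le L.
\end{equation}
Then $\pm(w-c)\in\DG(K)$ for every $c\in\R$, with $K=K(L,N,p,q)$.
\end{lemma}

\begin{proof}
The hypotheses also hold for $\pm(w-c)$, so it is enough to consider $w$. Test
the equation with $w_k\zeta^q$, where $\zeta$ is a cut-off, and integrate up to
an arbitrary time. By \eqref{flux} and \eqref{young}, on $\{w>k\}$ we have
\[
  G\cdot D(w_k\zeta^q)\ge\frac{\zeta^q}{2L}B(|Dw_k|)
  -C(L)\big(1+B(w_k|D\zeta|)\big).
\]
The time derivative produces $\frac12\int w_k^2\zeta^q\,dx$ at the final time,
and the error $\frac12\int w_k^2\,\partial_t\zeta^q\,dz$. The error terms add
up to at most $C(L)(R-r)^{-q}E(k,R)$. Finally, $s^{d/(d-1)}\le1+s^2$, so
H\"older's inequality gives $\int_{Q_R}|f|w_k\,dz\le L\,E(k,R)^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
Subtracting $\A(x_0,t,0)$ from $\A$ does not change the equation. After this,
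$|\A(x,t,0)|\le\Lh R^\alpha$ in $Q_{R,S}(z_0)$. By \eqref{A1}, the function
$w(y,s)=u(x_0+Ry,t_0+Ss)$ satisfies the hypotheses of Lemma~\ref{lem:cacc},
with flux $(S/R)\A$, source $Sf$, and $L$ depending only on $\datah$, $R$, $S$
and $\|f\|_{L^d(Q_{R,S}(z_0))}$. Lemma~\ref{lem:DG}(b), applied to $\pm(w-c)$,
gives \eqref{est:bdd}.
\end{proof}

\section{Gradient regularity of homogeneous problems}\label{sec:hom}

We call $v$ a \emph{regular solution} if it belongs to
$C([-1,0];L^2(B_1))\cap L^2(-1,0;W^{1,2}(B_1))$ and solves
\begin{equation}\label{hom}
  \partial_tv=\dv\A_0(t,Dv)\qquad\text{in }Q_1
\end{equation}
for some pair $(\A_0,a)$ with the properties (R1) and (R2). This class is
preserved by the scaling \eqref{scaling}. None of the estimates in this section
depends on $\inf a$ or $\sup a$.

The spatial difference quotients of a regular solution solve linear uniformly
parabolic equations, with ellipticity constants independent of the step. By
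(L1), for each $R<1$ the gradient $Dv$ is continuous on $\overline{Q_R}$ and
$D^2v\in L^2(Q_R)$. Moreover, for every unit vector $e$, the derivative
$w=D_ev$ is a weak solution of
\begin{equation}\label{diff}
  \partial_tw=\dv(MDw),\qquad M=\nabla_\xi\A_0(t,Dv),\qquad
  MDw=D_e[\A_0(t,Dv)].
\end{equation}

\subsection{Spatial gradient H\"older continuity}

\begin{lemma}[The alternative]\label{lem:alt}
There is a universal $\tau\in(0,\frac12)$ such that every regular solution with
$|Dv|\le1$ in $Q_1$ satisfies
\[
  |Dv|\ge\tfrac38\ \text{ in }Q_{1/2}\qquad\text{or}\qquad
  |Dv|\le1-\tau\ \text{ in }Q_\tau .
\]
\end{lemma}

\begin{proof}
For a unit vector $e$ let $w=D_ev$ and
\[
  W_e=\min\{(\tfrac12-w)_+,\tfrac14\},\qquad H_e=\tfrac12-(w-\tfrac12)_+ .
\]
Note that $0\le W_e\le H_e\le\frac12$.

\smallskip\noindent\emph{Step 1: $W_e$ belongs to a De Giorgi class.}
Let $0\le k<\frac14$ and $g=(\frac12-k-w)_+$. Test \eqref{diff} with
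$-g\zeta^2$, where $\zeta$ is a cut-off. For a.e.\ $t$,
\begin{align*}
  \frac12\frac d{dt}\int g^2\zeta^2\,dx+\int MDg\cdot Dg\,\zeta^2\,dx
  &=\frac12\int g^2\partial_t\zeta^2\,dx
   +\int g\,D_e[\A_0]\cdot D\zeta^2\,dx,\\
  \int g\,D_e[\A_0]\cdot D\zeta^2\,dx
  &=-\int\A_0\cdot\big(D_eg\,D\zeta^2+g\,D_eD\zeta^2\big)\,dx,
\end{align*}
where $\A_0=\A_0(t,Dv)$. We have $g\le2$ and
$|\A_0|\le Ca(|Dv|)|Dv|\le C$. Since $a(|Dv|)|Dv|^2\le1$, we also have
\[
  |\A_0||Dg||D\zeta^2|\le\tfrac{\lambda_1}2a(|Dv|)|Dg|^2\zeta^2+C|D\zeta|^2 .
\]
All integrands above vanish a.e.\ outside $\{g>0\}$. Consequently
\[
  \sup_{-r^2<t<0}\int_{B_r}g^2\,dx+\int_{Q_r}a(|Dv|)|Dg|^2\,dz
  \le\frac{C\,|Q_R\cap\{g>0\}|}{(R-r)^2}.
\]
Now $(W_e-k)_+=\min\{g,\frac14-k\}$ and $\{g>0\}=\{W_e>k\}$. The gradient of
$(W_e-k)_+$ vanishes a.e.\ outside $\{w>\frac14\}$, and on that set
$a(|Dv|)\ge c$. For $k\ge\frac14$ we have $(W_e-k)_+=0$. Thus $W_e\in\DG(K)$
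for a universal $K$, relative to the Young function $s^2/2$. This function is
admissible, because $a\equiv1$ satisfies \eqref{ass:a}. Let $\mu$ be the
corresponding constant of Lemma~\ref{lem:DG}.

\smallskip\noindent\emph{Step 2: the two cases.}
If $\int_{Q_1}H_e\,dz\le\mu$ for some $e$, then Lemma~\ref{lem:DG}(a) gives
$W_e\le\frac18$ in $Q_{1/2}$. This means that $D_ev\ge\frac38$ there.

Suppose instead that $\int_{Q_1}H_e\,dz>\mu$ for every $e$. The function
$(w-\frac12)_+$ is a subsolution of \eqref{diff}, so $H_e$ is a supersolution.
Since $DH_e=0$ a.e.\ on $\{w\le\frac12\}$, we may replace $M$ by the identity
on that set. On its complement $\frac12<|Dv|\le1$, so the new matrix has
universal ellipticity constants.

Choose a universal $\tau_0\in(0,\frac12)$ such that
$B_{1-\tau_0}\times(-1+\tau_0,-\tau_0)$ misses a part of $Q_1$ of measure at
most $\mu$. The integral of $H_e$ over this cylinder is at least $\mu/2$. By
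(L2), $H_e\ge c$ in $Q_{\tau_0}$, and hence $D_ev\le1-c$ there. As $e$ is
arbitrary, the second conclusion holds with $\tau=\min\{\tau_0,c\}$.
\end{proof}

\begin{proposition}\label{prop:hol}
There is a universal $\beta_1\in(0,1)$ such that every regular solution with
$|Dv|\le1$ in $Q_1$ satisfies $\osc_{Q_r}Dv\le Cr^{\beta_1}$ for $0<r\le1$.
\end{proposition}

\begin{proof}
Let $\phi(r)\le2$ be the supremum of $\osc_{Q_r}Dv$ over all such solutions. In
the first case of Lemma~\ref{lem:alt}, equation \eqref{diff} has universal
ellipticity constants in $Q_{1/2}$. Then (L1) gives
$\osc_{Q_r}Dv\le C_0r^{\beta_0}$ for $r\le1$, with $C_0$ and $\beta_0$
universal.

In the second case, let $\lambda=1-\tau\in[\frac12,1]$ and $L=2^q$. By
\eqref{growth}, $Q_{s/L}\subset Q_s^{(\lambda)}\subset Q_{Ls}$ for all $s>0$.
Rescale $v$ on $Q^{(\lambda)}_{\tau/L}\subset Q_\tau$. We obtain a regular
solution with gradient bounded by $1$, and $Q_r$ is mapped into $Q_{Kr}$, where
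$K=L^2/\tau$. The two cases together give
\[
  \phi(r)\le\max\{C_0r^{\beta_0},\,(1-\tau)\phi(Kr)\}
  \qquad\text{for }r\le1/K .
\]
Choose $\beta_1\in(0,\beta_0]$ with $(1-\tau)K^{\beta_1}\le1$. The bound
$\phi(r)\le\max\{C_0,2K\}r^{\beta_1}$ holds on $(K^{-1},1]$, and by induction
on every interval $(K^{-j-1},K^{-j}]$.
\end{proof}

\subsection{Gradient boundedness and affine approximation}

\begin{proposition}\label{prop:flat}
There is a universal $\beta\in(0,1)$ with the following property. If $v$ is a
regular solution with $|v|\le1$ in $Q_1$ and $0<r\le1$, then
$|v-\ell|\le Cr^{1+\beta}$ in $Q_r$ for some affine function $\ell$.
\end{proposition}

\begin{proof}
\emph{Step 1: $|Dv|\le C$ in $Q_{1/2}$.}
By Proposition~\ref{prop:hol} there is a universal $s\in(0,1)$ such that
$\osc_{Q_s}D\hat v\le\frac14$ for every regular solution $\hat v$ with
$|D\hat v|\le1$. Put $K=8/s$ and
$\delta(x,t)=\min\{\frac34-|x|,\,t+\frac9{16}\}$. Let $z_0$ be a maximum point
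of $\delta|Dv|$ on $\overline{Q_{3/4}}$, and let $\lambda=2|Dv(z_0)|$. Since
$\delta\ge\frac14$ in $Q_{1/2}$, it suffices to show that
$\lambda\delta(z_0)<2K^2$.

Assume the contrary. Then $\lambda\ge1$, and $r=K/\lambda$ satisfies
\[
  r\le\frac{\delta(z_0)}2,\qquad
  \frac{r^2}{a(\lambda)}=\frac{K^2}{\lambda b(\lambda)}\le\frac{K^2}\lambda
  \le\frac{\delta(z_0)}2 .
\]
So $\delta\ge\delta(z_0)/2$ in $Q_r^{(\lambda)}(z_0)$, and by maximality
$|Dv|\le\lambda$ there. The rescaled solution \eqref{scaling} satisfies
\[
  |D\hat v|\le1,\qquad|D\hat v(0)|=\tfrac12,\qquad|\hat v|\le1/K .
\]
Its derivative in the direction of $D\hat v(0)$ is at least $\frac14$ in $Q_s$.
Hence $s/2\le\osc_{Q_s}\hat v\le2/K=s/4$, a contradiction.

\smallskip\noindent\emph{Step 2: the affine function.}
For $r\ge\frac12$ take $\ell=0$. Let $r<\frac12$. By Step 1 and
Proposition~\ref{prop:hol}, applied after a rescaling with universal
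parameters, $|Dv-\xi|\le Cr^{\beta_1}$ in $Q_r$, where $\xi=Dv(0)$. Choose
$0\le\eta\in C_c^\infty(B_r)$ with $\int\eta=1$ and $\int|D\eta|\le C/r$, and
let $\bar v(t)=\int(v-\xi\cdot x)\eta\,dx$. Then
$|v-\xi\cdot x-\bar v(t)|\le Cr^{1+\beta_1}$ in $Q_r$. By \eqref{hom} and
\eqref{A3},
\[
  |\bar v'(t)|=\Big|\int\big(\A_0(t,Dv)-\A_0(t,\xi)\big)\cdot D\eta\,dx\Big|
  \le Cr^{(p-1)\beta_1-1}\qquad\text{for a.e. }t\in(-r^2,0).
\]
The claim follows with $\ell=\bar v(0)+\xi\cdot x$ and $\beta=(p-1)\beta_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $0<\kappa\le1$, we call $u$ a \emph{$\kappa$-solution} if it belongs to the
energy class of Lemma~\ref{lem:cacc} and solves \eqref{eq} in $Q_1$, where
\eqref{ass:a}--\eqref{ass:h} hold and
\[
  \Lh+\|f\|_{L^d(Q_1)}\le\kappa .
\]
By Fubini's theorem there is $x_1\in B_1$ such that
$\A_0(t,\xi)=\A(x_1,t,\xi)$ is measurable in $t$ and satisfies \eqref{ass:A}
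for a.e.\ $t$. After subtracting $\A(x_1,t,0)$ from $\A$, we have
$\A_0(t,0)=0$ and
\begin{equation}\label{freeze}
  |\A(x,t,\xi)-\A_0(t,\xi)|\le2\kappa\big(1+b(|\xi|)\big).
\end{equation}
In particular \eqref{flux} holds with a universal $L$. So $\pm(u-c)\in\DG(K)$
for every constant $c$, with a universal $K$.

\subsection{Freezing the coefficients and comparison}

\begin{lemma}\label{lem:comp}
Let $u$ be a $\kappa$-solution with $\osc_{Q_1}u\le1$. For every $r\in(0,1]$
there is an affine function $\ell$ such that
\[
  \fint_{Q_r}|u-\ell|\,dz\le C\big(r^{1+\beta}+r^{-N-2}\sqrt\kappa\,\big).
\]
\end{lemma}

\begin{proof}
We may assume $|u|\le\frac12$ and $r\le\frac12$. Write $Q=Q_{1/2}$. Inequality
\eqref{DG}, for $\pm u$ and $k=0$, gives
\begin{equation}\label{energy}
  \int_QB(|Du|)\,dz\le C .
\end{equation}
Let $\varrho_h(x,t)=h^{-N-2}\varrho(x/h,t/h^2)$, where
$0\le\varrho\in C_c^\infty(B_1\times(0,1))$ has integral $1$. For $h<\frac14$
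the functions
\[
  U=u*\varrho_h,\qquad G=\A(\cdot,Du)*\varrho_h,\qquad F=f*\varrho_h
\]
are smooth on $\overline Q$. They satisfy $\partial_tU=\dv G+F$,
$|U|\le\frac12$ and $\|F\|_{L^1(Q)}\le C\kappa$.

Let $(\A_\e,a_\e)$ be given by Lemma~\ref{lem:reg}, and let
$b_\e(s)=sa_\e(s)$. By (L3) there is a solution $v$ of
$\partial_tv=\dv\A_\e(t,Dv)$ in $Q$ with $v=U$ on the parabolic boundary, and
$|v|\le\frac12$. We shall show that $h$ and $\e$ can be chosen so that
\begin{equation}\label{close}
  \|u-v\|_{L^2(Q)}\le C\sqrt\kappa .
\end{equation}
The lemma then follows from Proposition~\ref{prop:flat}, applied to the regular
solution $2v(x/2,t/4)$.

Put $P=G-\A_\e(t,DU)$. Subtracting the equations for $v$ and $U$ and testing
with $v-U$, we find for every $\tau\in(-\frac14,0)$
\[
  \frac12\int_{B_{1/2}}|v-U|^2(x,\tau)\,dx
  =\int_{Q\cap\{t<\tau\}}\big(J-F(v-U)\big)\,dz,
\]
where
\[
  J=P\cdot(Dv-DU)-\big(\A_\e(t,Dv)-\A_\e(t,DU)\big)\cdot(Dv-DU).
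\]
Let $\Theta=|DU|+b_\e^{-1}(|P|)$. Where $|Dv|\ge C_1\Theta$, with $C_1\ge2$
large and universal, \eqref{A2} and \eqref{growth} give $J\le0$. Elsewhere,
monotonicity gives $J\le(C_1+1)|P|\Theta$. Therefore
\[
  \int_Q|v-U|^2\,dz\le C\kappa+C\,I_{h,\e},\qquad
  I_{h,\e}=\int_Q|P|\big(|DU|+b_\e^{-1}(|P|)\big)\,dz .
\]

The quantity $I_{h,\e}$ does not involve $v$, and we can compute its limit.
For fixed $h$, its integrand is bounded uniformly in $\e$, and
$b_\e^{-1}\to b^{-1}$ locally uniformly. Letting $\e\to0$ therefore replaces
$\A_\e,b_\e$ by $\A_0,b$. By \eqref{A1} and Jensen's inequality, the resulting
integrand is at most
\[
  C\big(B(|DU|)+\wB(|G|)\big)\le C\big(1+B(|Du|)\big)*\varrho_h .
\]
The right side converges in $L^1(Q)$ as $h\to0$, while $DU\to Du$ and
$G\to\A(\cdot,Du)$ a.e. With $P_0=\A(x,t,Du)-\A_0(t,Du)$, Vitali's theorem,
\eqref{freeze} and \eqref{energy} give
\begin{align*}
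  \lim_{h\to0}\lim_{\e\to0}I_{h,\e}
  &=\int_Q|P_0|\big(|Du|+b^{-1}(|P_0|)\big)\,dz\\
  &\le C\kappa\int_Q\big(1+b(|Du|)\big)\big(1+|Du|\big)\,dz\le C\kappa .
\end{align*}
Since $U\to u$ in $L^2(Q)$, estimate \eqref{close} holds if we take first $h$
and then $\e$ small enough.
\end{proof}

\subsection{Induction on scales}

\begin{proposition}\label{prop:point}
There are universal $\e_0,\beta_*\in(0,1)$ with the following property. If $u$
is a $1$-solution with $\osc_{Q_1}u\le\e_0$, then there is an affine function
$\ell$ such that
\[
  |D\ell|\le1,\qquad\fint_{Q_s}|u-\ell|\,dz\le Cs^{1+\beta_*}
  \quad\text{for all }s\in(0,1].
\]
\end{proposition}

\begin{proof}
Set
\[
  \theta=\frac\sigma{2(N+3+\beta)},\qquad\beta_*=\frac{\theta\beta}{1+\theta}.
\]
The number $\e_0\le\frac14$ will be fixed in Step 3, and no constant $C$ below
depends on it. We may assume $|u|\le\e_0$. For each $s\in(0,1]$, let $\ell_s$
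minimize $\fint_{Q_s}|u-\ell|\,dz$ among affine functions.

Call $r\in(0,\e_0]$ \emph{good} if
\[
  \osc_{Q_R}u\le R\qquad\text{for all }R\in[r,1].
\]
Clearly $\e_0$ is good. We assume that $r$ is good and prove that $r/2$ is
good.

\smallskip\noindent\emph{Step 1: decay above the scale $r$.}
Let $s\in[r,1]$ and $R=s^{1/(1+\theta)}\in[r,1]$. By \eqref{small},
$u(Rx,R^2t)/R$ is an $R^\sigma$-solution, and its oscillation is at most $1$.
Lemma~\ref{lem:comp}, with the radius $s/R=R^\theta$, gives
\begin{equation}\label{decay}
  \fint_{Q_s}|u-\ell_s|\,dz
  \le CR\big(R^{\theta(1+\beta)}+R^{\sigma/2-\theta(N+2)}\big)
  =2Cs^{1+\beta_*}.
\end{equation}

\noindent\emph{Step 2: the slopes are small.}
For $r\le s'\le s\le1$ we have
\begin{equation}\label{cauchy}
  |\ell_s(0)-\ell_{s'}(0)|+s|D\ell_s-D\ell_{s'}|\le Cs^{1+\beta_*}.
\end{equation}
When $s'\ge s/2$ this follows from \eqref{decay} and \eqref{affine}. The
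general case follows by summing over dyadic scales. By \eqref{affine},
\eqref{decay} and $|u|\le\e_0$, we also have
$|D\ell_s|\le C(\e_0/s+s^{\beta_*})$. Using this at $s=\sqrt{\e_0}$, together
with \eqref{cauchy}, we obtain
\begin{equation}\label{slope}
  |D\ell_s|\le C\e_0^{\beta_*/2}\qquad\text{for }r\le s\le\sqrt{\e_0}.
\end{equation}

\noindent\emph{Step 3: the next scale.}
Let $s\in[r,2r]$, so that $s\le\sqrt{\e_0}$. The function
\[
  w(x,t)=\frac1s\Big(u(sx,s^2t)-\fint_{Q_s}u\,dz\Big)
\]
is a $1$-solution, and $|w|\le1$ because $r$ is good. By \eqref{decay} and
\eqref{slope},
\[
  \fint_{Q_1}|w|\,dz\le\frac2s\fint_{Q_s}|u-\ell_s(0)|\,dz
  \le C\e_0^{\beta_*/2}.
\]
Fix $\e_0$ so small that Lemma~\ref{lem:DG}(a) applies to $\pm w$ and that the
right side of \eqref{slope} is at most $1$. Then $|w|\le\frac18$ in $Q_{1/2}$,
and so $\osc_{Q_{s/2}}u\le s/4$. Hence $r/2$ is good.

\smallskip
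By induction every $r\le\e_0$ is good, and \eqref{decay}--\eqref{slope} hold
at all scales. By \eqref{cauchy}, $\ell_s$ converges to an affine function
$\ell$ as $s\to0$, and $|\ell-\ell_s|\le Cs^{1+\beta_*}$ in $B_s$. This
function has the required properties.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
The solution is locally bounded, by hypothesis or by part (i), so
$\omega<\infty$. Define
\[
  R_*=\big(1+\Lh+\|f\|_{L^d(Q_{2\rho}(z_0))}\big)^{-1/\sigma},\qquad
  m=\min\{\rho,R_*\}.
\]
Let $\lambda$ be any number with
$\lambda\ge\e_0^{-2}\big[1+\omega/m+B^{-1}(\omega^2/m^2)\big]$, and put
$r_0=m\min\{1,\sqrt{a(\lambda)}\}$. The constants below do not depend on
$\lambda$. We have $\lambda\ge\e_0^{-2}\omega/m$ and
$\lambda^2a(\lambda)\ge B(\lambda)\ge\e_0^{-2}\omega^2/m^2$. Hence
\begin{equation}\label{initial}
  \omega\le\e_0\lambda r_0 .
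\end{equation}

Let $z\in Q_\rho(z_0)$. Then $Q_{r_0}^{(\lambda)}(z)\subset Q_{2\rho}(z_0)$.
By \eqref{small} and \eqref{initial}, the rescaling of $u$ on this cylinder is
a $1$-solution with oscillation at most $\e_0$. Proposition~\ref{prop:point}
provides an affine function $\ell_z$ with
\begin{equation}\label{taylor}
  |D\ell_z|\le\lambda,\qquad
  \fint_{Q_r^{(\lambda)}(z)}|u-\ell_z|\le C\lambda r
  \Big(\frac r{r_0}\Big)^{\beta_*}\quad\text{for }0<r\le r_0 .
\end{equation}
By Lebesgue's differentiation theorem, $u(z)=\ell_z(x)$ for a.e.\ $z=(x,t)$.
We use the representative of $u$ for which this holds at every point.

Take distinct points $z_1,z_2\in Q_\rho(z_0)$ with $t_1\le t_2$, and let
$r=|x_1-x_2|+\sqrt{a(\lambda)(t_2-t_1)}$. We claim that
\begin{equation}\label{final}
  |u(z_1)-\ell_{z_2}(x_1)|+r|D\ell_{z_1}-D\ell_{z_2}|
  \le C\lambda r\min\Big\{1,\frac r{r_0}\Big\}^{\beta_*}.
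\end{equation}
If $r\le r_0/2$, then $Q_r^{(\lambda)}(z_1)\subset Q_{2r}^{(\lambda)}(z_2)$,
and the claim follows from \eqref{taylor} and from \eqref{affine} applied to
$\ell_{z_1}-\ell_{z_2}$. If $r>r_0/2$, it follows from \eqref{initial} and
$|D\ell_{z_i}|\le\lambda$.

Taking $t_1=t_2$ in \eqref{final} shows that $u$ is differentiable in $x$, with
$Du(z)=D\ell_z$. Now \eqref{taylor} gives \eqref{est:lip}, and \eqref{final}
gives \eqref{est:hol} in all of $Q_\rho(z_0)$. Taking $x_1=x_2$ shows that $u$
is H\"older continuous in time with exponent $(1+\beta_*)/2$. Finally,
\eqref{final} and $\lambda\sqrt{a(\lambda)}=\sqrt{\lambda b(\lambda)}$ yield
\[
  |u(z_1)-u(z_2)|\le C\lambda|x_1-x_2|
  +C\big(\lambda+b(\lambda)\big)\sqrt{t_2-t_1}.
\]
This implies \eqref{est:osc}, because the cylinders appearing there are
contained in $Q_\rho(z_0)$.

It remains to take for $C$ in \eqref{def:lambda} the larger of $\e_0^{-2}$ and
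the constant in \eqref{final}. The cylinders $Q_{\rho/2}(z_0)$ cover
$\Omega_T$, so the local regularity asserted in the theorem follows as well.
\end{proof}

\end{document}
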